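\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\CL}{\mathop{\rm CL}\nolimits}
\newcommand{\Eop}{{\sf E}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}
}

\begin{document}
\begin{center}
{\LARGE\bf Hierarchy of Conservation Laws\\ of Diffusion--Convection Equations\\[0.4ex] via Scalar Potential Equations\\[1.7ex]}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the classification, due to Popovych and Ivanova, of the local and potential conservation laws
of all orders and levels for the equations $u_t=(A(u)u_x)_x+B(u)u_x$.
Potentials are introduced one at a time, so that each potential system we meet is a single evolution equation.
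For a non-linearizable equation the process ends after at most two steps.
For a linearizable one, an integration by parts shows that no step after the first gives anything new.
No Wronskians, Darboux transformations or determining systems in several potentials are needed.
\end{abstract}

\section{Introduction}

A conservation law of an equation in two independent variables defines a potential.
The enlarged system may have new conservation laws, and these define further potentials.
This iteration goes back to Wahlquist and Estabrook~\cite{WE} and was applied to diffusion equations by Bluman and Doran-Wu~\cite{BD}.
For the diffusion--convection equations
\begin{equation}\label{dce}
u_t=(A(u)u_x)_x+B(u)u_x
\end{equation}
with smooth $A\ne0$ and~$B$, its first two steps were made by Ivanova~\cite{I}.
Popovych and Ivanova~\cite{PI} then carried it to the end, allowing any number of potentials at each level.
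Their main result is the complete hierarchy of conservation laws of~\eqref{dce}
(Theorems~4 and 8--11 of~\cite{PI}, summarized there in Section~9).
Up to equivalence transformations it consists of eight cases:
\begin{itemize}\itemsep=0ex
\item the general case, with one conservation law;
\item the cases $B=0$, $B=A$ and $B=\int\!A\,du+uA$, with two conservation laws each;
\item the linear heat equation and three linearizable equations, with infinite series of them.
\end{itemize}

The hard part is to show that higher levels add nothing to the list.
In~\cite{PI} this is done by solving the determining equations of systems with several potentials.
For the heat equation this takes a chain of five lemmas based on Wronskians and their minors.
Separate computations, some of which are omitted there, are needed for the other potential systems.
The hierarchy was revisited in~\cite{KP} and used for equations with variable coefficients in~\cite{IPS},
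but we know of no other proof of the whole of it.

Our proof uses only scalar equations.
We first introduce the potential~$v$ with $v_x=u$ and find the conservation laws of the equation for~$v$.
Two observations then settle all further levels.
If~\eqref{dce} is not linearizable, the equation for the next potential is not fractionally linear in the second derivative,
and so it has no conservation laws.
If~\eqref{dce} is linearizable, each further potential satisfies a linear equation,
and integration by parts removes this potential from every conservation law of that equation.

Several ingredients are known.
The obstruction of fractional linearity is Lemma~3 of Popovych and Samoilenko~\cite{PS},
whose work extends that of Bryant and Griffiths~\cite{BG}.
Popovych, Kunzinger and Ivanova~\cite{PKI} extended the result on the heat equation to all linear parabolic equations
and described their iterated potential equations by Darboux transformations.
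The closest predecessor of Section~\ref{SecHeat} is the paper of Boyko and Popovych~\cite{BP}.
They treat a single potential of a linear equation of even order, using the potential equation,
a dual Darboux transformation and integration by parts,
and they suggest that several potentials could be handled after constructing the whole potential frame as in~\cite{PKI}.
We replace the Darboux transformation by one quadrature and the frame by an induction.
Our contribution is this shortcut together with the reduction of the entire hierarchy to the two observations above.
Apart from three textbook properties of the Euler operator, everything needed for the hierarchy is proved below.

Section~\ref{SecBasic} contains the definitions and general lemmas.
The conservation laws of~\eqref{dce} and of the equation for~$v$ are found in Sections~\ref{SecLocal} and~\ref{SecSimplest}.
Section~\ref{SecHeat} deals with the heat equation,
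and the hierarchy is completed by Theorem~\ref{ThMain} in Section~\ref{SecNonlinear}.

\section{Basic definitions and statements}\label{SecBasic}

All functions are smooth, and all statements are local and concern generic points.
That is, for the finitely many functions and conservation laws occurring in an argument,
a function that is not identically zero has no zeros,
and the linear relations with constant coefficients are the same on all open subsets.
This holds near every point of an open dense set.
The same convention is implicit in~\cite{PI}, where one divides by characteristics and Wronskians;
see Note~\ref{NoteSingular} for the other points.

Let $\cE$ be an evolution equation
\begin{equation}\label{ev}
z_t=\Phi(t,x,z,z_1,z_2),\qquad \Phi_{z_2}\ne0,\qquad z_k=\p_x^kz.
\end{equation}
We eliminate all $t$-derivatives by means of the equation.
A function on~$\cE$ thus depends on $t$, $x$ and finitely many~$z_k$, and the total derivatives are
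$D_x=\p_x+\sum z_{k+1}\p_{z_k}$ and $D_t=\p_t+\sum(D_x^k\Phi)\p_{z_k}$.

\begin{definition}
A pair $(F,G)$ with $D_tF+D_xG=0$ is a \emph{conserved vector} with \emph{density}~$F$.
We write it as the closed form $\omega=F\,dx-G\,dt$.
It is \emph{trivial} if $\omega=dH:=D_xH\,dx+D_tH\,dt$ for some function~$H$.
The space $\CL(\cE)$ of \emph{conservation laws} consists of the closed forms modulo the trivial ones.
\end{definition}

Along a solution $d$ is the ordinary differential, so these notions do not depend on the choice of independent variables.

For a closed form~$\omega$, let $\cE[\omega]$ be the system obtained by adjoining one coordinate~$w$, the \emph{potential},
with total derivatives given by $dw=\omega$.
Adding $dh$ to~$\omega$ amounts to replacing $w$ by $w+h$.
We identify systems related by invertible changes of potentials.
Conservation laws of $\cE[\omega]$ are defined as above, so the construction can be repeated.

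\begin{definition}\label{DefPot}
A tower $\cP=\cE[\omega^1]\cdots[\omega^n]$, $n\ge0$, is a \emph{potential system} of~$\cE$
if each $\omega^k$ is nontrivial on the preceding system.
The elements of $\CL(\cP)$ are \emph{potential conservation laws} of~$\cE$.
Those in the image of the natural map $\CL(\cE)\to\CL(\cP)$ are \emph{induced} from~$\cE$.
\end{definition}

The next lemma is standard in the theory of coverings, cf.~\cite{K}.

\begin{lemma}\label{LemTower}
{\rm(i)} A tower is a potential system iff $dH=0$ has only constant solutions on it.

{\rm(ii)} If $\cP[\omega]$ is a potential system, then $\omega$ spans the kernel of $\CL(\cP)\to\CL(\cP[\omega])$.
\end{lemma}

\begin{proof}
(i) If $\omega^k=dh$, then $w^k-h$ is a nonconstant solution.
For the converse we use induction, the claim being clear for~$\cE$.
Let $dH=0$ on $\cP[\omega]$.
If $H_w\ne0$, we solve $H={\rm const}$ in the form $w=h$ and obtain $dh=\omega$ on~$\cP$, a contradiction.
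Hence $H$ is a function on~$\cP$ and is constant.

(ii) Let a form $\eta$ on $\cP$ equal $dH$ on $\cP[\omega]$.
Since $\p_w$ commutes with~$d$, we have $dH_w=0$.
So $H_w$ is a constant~$c$, and $\eta=c\omega+d(H-cw)$ on~$\cP$.
\end{proof}

By~(ii), linearly independent conservation laws can be adjoined one after another.
Definition~\ref{DefPot} therefore covers the potential systems of all levels considered in~\cite{PI}.

\begin{lemma}\label{LemScalar}
If a closed form $\omega$ on $\cE$ has density $F(t,x,z)$ with $F_z\ne0$,
then $\cE[\omega]$ is an equation of the form~\eqref{ev} for the potential, namely $w_t=-G$.
\end{lemma}

\begin{proof}
We have $w_1=F$, and $w_{k+1}$ equals $F_zz_k$ plus terms of lower order for $k\ge1$.
Thus $t,x,w,w_1,w_2,\dots$ are coordinates on~$\cE[\omega]$.
Since $D_xG=-F_t-F_z\Phi$, the function $G$ has order exactly one in~$z$, that is, order two in~$w$.
\end{proof}

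The Euler operator $\Eop=\sum(-D_x)^k\p_{z_k}$ has the following properties \cite[Chapters~4 and~5]{O}.
First, $\Eop F=0$ iff $F=D_xH$ for some~$H$.
Second, if $\lambda=\Eop F$, then the operator $\sum\lambda_{z_k}D_x^k$ is formally self-adjoint.
Third, if $F$ is a conserved density of~\eqref{ev}, then its \emph{characteristic} $\lambda=\Eop F$ satisfies
\begin{equation}\label{adj}
D_t\lambda+\Phi_z\lambda-D_x(\Phi_{z_1}\lambda)+D_x^2(\Phi_{z_2}\lambda)=0.
\end{equation}
A closed form with zero density is $g(t)\,dt$ and hence trivial.
So, by the first property, a conservation law is determined by its characteristic.
The following lemma restates Lemma~3 and Corollary~2 of~\cite{PS} in terms of characteristics.

\begin{lemma}\label{LemChar}
{\rm(i)} A characteristic $\lambda$ of~\eqref{ev} has order at most two and is affine in~$z_2$,
and $\lambda^2\Phi_{z_2}$ does not depend on~$z_2$.

{\rm(ii)} If $\Phi$ is affine in~$z_2$, then $\lambda=\lambda(t,x,z)$,
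and the conservation law has a density $F(t,x,z)$ with $F_z=\lambda$.
\end{lemma}

\begin{proof}
Let $\lambda$ have order at most $k$, where $k\ge2$. The coefficient of $z_{k+2}$ in~\eqref{adj} gives
\[
\Phi_{z_2}\lambda_{z_k}+(\Phi_{z_2}\lambda)_{z_k}=0.
\]
For $k>2$ this says that $\lambda_{z_k}=0$.
For $k=2$ we multiply by~$\lambda$ and get $(\lambda^2\Phi_{z_2})_{z_2}=0$.
Self-adjointness gives $\lambda_{z_1}=D_x\lambda_{z_2}$, and the coefficient of~$z_3$ here is $\lambda_{z_2z_2}=0$.
This proves~(i).
In case~(ii) it follows that $\lambda_{z_2}=0$, and hence $\lambda_{z_1}=0$.
The density then differs from $\int\!\lambda\,dz$ by a total $x$-derivative.
\end{proof}

\section{Local conservation laws of diffusion--convection equations}\label{SecLocal}

Denote equation~\eqref{dce} by~$\cL$ and put $a=\int\!A\,du$, $b=\int\!B\,du$, so that $u_t=D_x^2a+D_xb$.
The equivalence group $G^\sim$ used in~\cite{PI} is generated by the affine changes of each of $t$, $x$, $u$
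and the Galilean boosts $x\mapsto x+ct$.
A boost adds a constant to~$B$, and the scaling $(t,x)\mapsto(c^2t,cx)$ preserves $A$ and divides $B$ by~$c$.

We call $A$ \emph{special} if $A=\kappa(c_1u+c_0)^{-2}$ for some constants $\kappa$, $c_0$, $c_1$.
This means that $a$ is fractionally linear or, equivalently, that $1$, $u$, $a$, $ua$ are linearly dependent.

\begin{lemma}\label{LemCases}
Up to $G^\sim$, each equation~\eqref{dce} belongs to exactly one case of Table~1.
\end{lemma}

\begin{proof}
The spaces $\langle1,u\rangle$, $\langle1,u,a\rangle$, $\langle1,u,a,ua\rangle$ and the membership of~$b$ in each of them
are $G^\sim$-invariant, and this separates the cases.
Outside Case~1, a boost and the choice of the constant in~$b$ give $b=(p+qu)a$ with constant $p$ and~$q$.
Let $A$ be non-special.
If $q\ne0$, we take $p+qu$ as the new~$u$ and obtain Case~4.
If $q=0$, the scaling gives Case~2 or~3.
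If $A$ is special, affine changes of $u$ and~$t$ give $A=1$ or $A=u^{-2}$.
Then $B\in\langle1,u\rangle$ or $B\in\langle1,u^{-2}\rangle$ respectively, and a boost and the scaling give Cases~5--8.
\end{proof}

\begin{center}\small
\begin{minipage}{\textwidth}\centering
{\bf Table~1.} Conservation laws of $\cL$ and of its potential equation $\cV$.\\[1ex]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
N & $A$ & $b=\int\!B\,du$ & $\CL(\cL)$: $\lambda$ & $\CL(\cV)$: $(F,G)$ & $(y,z)$\\
\hline
1 & arbitrary & $\notin\langle1,u,a,ua\rangle$ & $1$ & none & \\
\hline
2 & non-special & $0$ & $1,\ x$ & $(v,\,-a)$ & \\
3 & non-special & $a$ & $1,\ e^x$ & $(e^xv,\,-e^xa)$ & \\
4 & non-special & $ua$ & $1$ & $(e^v,\,-e^va)$ & \\
\hline
5 & $1$ & $0$ & $\alpha$ & $(\alpha v,\,\alpha_xv-\alpha u)$ & $(x,v)$\\
6 & $1$ & $u^2$ & $1$ & $(\alpha e^v,\,(\alpha_x-\alpha u)e^v)$ & $(x,e^v)$\\
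7 & $u^{-2}$ & $0$ & $1,\ x$ & $(\sigma,\,\sigma_vu^{-1})$ & $(v,x)$\\
8 & $u^{-2}$ & $-u^{-1}$ & $1,\ e^x$ & $(e^x\sigma,\,e^x\sigma_vu^{-1})$ & $(v,e^x)$\\
\hline
\end{tabular}\\[1.5ex]
\parbox{135mm}{\footnotesize
The functions $\alpha(t,x)$ and $\sigma(t,v)$ run through the solutions of $\alpha_t+\alpha_{xx}=0$ and $\sigma_t+\sigma_{vv}=0$.
We take $a=u$ in Cases~5,~6 and $a=-u^{-1}$ in Cases~7,~8.
The last two columns are explained in Section~\ref{SecSimplest}.}
\end{minipage}
\end{center}

\begin{theorem}\label{ThLocal}
The space $\CL(\cL)$ is spanned by the conserved vectors $\bigl(\lambda u,\ \lambda_xa-\lambda(Au_x+b)\bigr)$
with the characteristics $\lambda$ listed in Table~1.
\end{theorem}

\begin{proof}
By Lemma~\ref{LemChar}(ii), $\lambda=\lambda(t,x,u)$.
Equation~\eqref{adj} reads $D_t\lambda+AD_x^2\lambda-BD_x\lambda=0$, and the coefficient of $u_{xx}$ in it is $2A\lambda_u$.
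Hence
\[
\lambda=\lambda(t,x),\qquad \lambda_t+A\lambda_{xx}-B\lambda_x=0.
\]
In Cases~1, 4 and~6 we have $B\notin\langle1,A\rangle$, so $\lambda_x=\lambda_t=0$.
In Cases~2, 3, 7 and~8 we have $B=pA$ with $p\in\{0,1\}$ and nonconstant~$A$, so $\lambda_t=0$ and $\lambda_{xx}=p\lambda_x$.
In Case~5 we have $\lambda_t+\lambda_{xx}=0$.
Conversely, the divergence of the stated vector is $\lambda_tu+\lambda_{xx}a-\lambda_xb$, which vanishes for each listed~$\lambda$.
\end{proof}

\section{Simplest potential conservation laws}\label{SecSimplest}

Every equation $\cL$ has the conservation law $\theta=u\,dx+(Au_x+b)\,dt$.
Let $v$ be its potential.
By Lemma~\ref{LemScalar}, $\cV=\cL[\theta]$ is the equation
\[
v_t=A(v_x)v_{xx}+b(v_x).
\]
We continue to write $u$ for~$v_x$.

In Cases~5--8, $\cV$ is the heat equation $z_t=z_{yy}$ in the variables $(y,z)$ of Table~1.
Indeed, in Cases~5 and~6 it reads $v_t=v_{xx}$ and $v_t=v_{xx}+v_x^2$.
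In Cases~7 and~8, with $x$ regarded as a function of $(t,v)$, it reads $x_t=x_{vv}$ and $x_t=x_{vv}+x_v^2$.
Exponentiation removes the quadratic terms.
These are the classical linearizations~\cite{H,C,BK,FY}.

\begin{theorem}\label{ThSimplest}
The space $\CL(\cV)$ is spanned by the conserved vectors listed in Table~1.
\end{theorem}

\begin{proof}
By Lemma~\ref{LemChar}(ii) we may take $F=F(t,x,v)$, with characteristic $\lambda=F_v$.
Put $g=G+\lambda a$.
The condition $D_tF+D_xG=0$ becomes $D_xg=aD_x\lambda-\lambda b-F_t$.
Its right-hand side depends only on $t,x,v,u$. Hence $g=g(t,x,v)$ and
\begin{equation}\label{class}
\lambda b=(\lambda_x+u\lambda_v)a-g_vu-(F_t+g_x).
\end{equation}
In Case~1 this forces $\lambda=0$.
In Cases~2--4 we have $b=(p+qu)a$ with $(p,q)=(0,0)$, $(1,0)$, $(0,1)$, and $1,u,a,ua$ are independent.
So \eqref{class} splits into
\[
\lambda_x=p\lambda,\qquad \lambda_v=q\lambda,\qquad g_v=0,\qquad F_t+g_x=0.
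\]
The last two equations give $\lambda_t=0$, so $\lambda$ is a constant multiple of $e^{px+qv}$.
The listed vectors have this characteristic and satisfy~\eqref{class} with $g=0$.

In Cases~5--8 we apply Theorem~\ref{ThLocal} to $z_t=z_{yy}$.
It gives the forms $\alpha z\,dy+(\alpha z_y-\alpha_yz)\,dt$, where $\alpha(t,y)$ solves $\alpha_t+\alpha_{yy}=0$.
These are the entries of Cases~5 and~6.
In Cases~7 and~8 we define $\sigma$ by the compatible equations $\sigma_y=-\alpha$, $\sigma_t=\alpha_y$.
Adding $d(\sigma z)$ turns the form into $\sigma\,dz-\sigma_yz_y\,dt$, which is the listed entry.
\end{proof}

\section{Potential conservation laws of the linear heat equation}\label{SecHeat}

We embed the heat equation in a class that is closed under introducing a potential:
\begin{equation}\label{lin}
z_t=z_{xx}+\beta(t,x)z_x.
\end{equation}

\begin{lemma}\label{LemLinear}
Each conservation law of~\eqref{lin} has a characteristic $\alpha=\alpha(t,x)$ and is represented by
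\[
\omega_\alpha=\alpha z\,dx+(\alpha z_x-\alpha_xz+\beta\alpha z)\,dt.
\]
It is also represented by $\alpha z_x\,dt-\varphi\,dz$ for some function $\varphi(t,x)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemChar}(ii) the characteristic is a function $\alpha(t,x,z)$.
The coefficient of $z_{xx}$ in~\eqref{adj} is $2\alpha_z$.
So $\alpha_z=0$, and \eqref{adj} becomes $\alpha_t=(\beta\alpha-\alpha_x)_x$.
Hence there is a function $\varphi(t,x)$ with $d\varphi=\alpha\,dx+(\beta\alpha-\alpha_x)\,dt$.
The form $\omega_\alpha$ is closed, has characteristic~$\alpha$ and equals $z\,d\varphi+\alpha z_x\,dt$.
Subtracting $d(\varphi z)$ gives the second representative.
\end{proof}

\begin{theorem}\label{ThHeat}
Every conservation law of every potential system of equation~\eqref{lin} is induced from this equation.
In particular, this holds for the heat equation.
\end{theorem}

\begin{proof}
We use induction on the number $n$ of potentials, for all $\beta$ at once.
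The case $n=0$ is trivial.
For $n\ge1$ we may assume that the first potential satisfies $dw=\omega_\alpha$ with $\alpha\ne0$.
By Lemma~\ref{LemScalar} the first step of the tower is the equation
\[
w_t=w_{xx}+(\beta-2\alpha_x/\alpha)w_x,
\]
which is again of the form~\eqref{lin}.
The whole tower is a potential system of this equation with $n-1$ potentials, so all its conservation laws are induced from this equation.
By Lemma~\ref{LemLinear} each of them is represented, for some $\gamma(t,x)$ and $\varphi(t,x)$, by
\[
\gamma w_x\,dt-\varphi\,dw=\gamma\alpha z\,dt-\varphi\,\omega_\alpha.
\]
The right-hand side contains no potentials.
\end{proof}

\begin{note}\label{NoteSingular}
The induction divides by~$\alpha$, but the points lost in this way can be recovered.
Consider the system $dw^s=\omega_{\alpha^s}$, $s=1,\dots,n$, over the heat equation, as in \cite[Theorem~8]{PI}.
Suppose that the Taylor series of the functions $\alpha^s(t_0,\cdot)$ at~$x_0$ are linearly independent.
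For independent analytic solutions this is so at every point $(t_0,x_0)$.
After recombining the $\alpha^s$ and adding polynomial solutions,
we may assume that their orders of vanishing in~$x$ at this point are $0,1,\dots,N$.
Adjoin the potentials in this order.
A step with characteristic $\alpha$ changes each remaining characteristic $\gamma$ into $-(\gamma/\alpha)_x$ and lowers its order by one.
So no divisor vanishes at $(t_0,x_0)$, and Theorem~\ref{ThHeat} holds there for the enlarged system.
By Lemma~\ref{LemTower}(ii) it holds there for the original system too.

Some restriction on the point is necessary in the smooth setting.
Let $\alpha$ and $\gamma$ be Tikhonov's solutions~\cite{T} of the backward heat equation,
with nonzero germs at the origin and vanishing for $t\le0$ and for $t\ge0$ respectively.
The form $w\,\omega_\gamma$ is closed on the system $dw=\omega_\alpha$.
If it were induced near the origin, its $w$-derivative $\omega_\gamma$ would be trivial, which is false for $t<0$.
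\end{note}

\section{Potential conservation laws of\\ nonlinear diffusion--convection equations}\label{SecNonlinear}

We now show that Table~1 is the entire hierarchy.
For a potential system $\cP$ of~$\cL$, put $\widehat\cP=\cP$ if $\theta$ is trivial on~$\cP$, and $\widehat\cP=\cP[\theta]$ otherwise.
Thus we adjoin $v$ if it is missing.
By Lemma~\ref{LemTower}(ii), only multiples of~$\theta$ become trivial in doing so.

\begin{theorem}\label{ThMain}
Let $\cP$ be a potential system, of any level, of an equation $\cL$ from Table~1.
\begin{itemize}\itemsep=0ex
\item[\rm(i)]
The system $\widehat\cP$ is a potential system of~$\cV$, and all its conservation laws are induced from~$\cV$.
\item[\rm(ii)]
There are independent $\omega^1,\dots,\omega^n\in\CL(\cV)$ such that
\[
\widehat\cP=\cV[\omega^1]\cdots[\omega^n],\qquad \CL(\widehat\cP)=\CL(\cV)/\langle\omega^1,\dots,\omega^n\rangle.
\]
\item[\rm(iii)]
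In Cases~1, 2, 3 and~5 all conservation laws of $\cP$ are induced from~$\cL$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Consider the first step of the tower $\widehat\cP$ at which $\theta$ becomes trivial, and let $w$ be its potential.
By Lemma~\ref{LemTower}(ii), $\theta=d(cw+h)$, where $c\ne0$ and $h$ is a function on the preceding system.
We replace $w$ by $v=cw+h$.
Since $dv=\theta$ involves no potentials, $v$ can be adjoined first.
By Lemma~\ref{LemTower}(i) the reordered tower is still a potential system.

\emph{Case~1.} Here $\CL(\cV)=0$, so $\widehat\cP=\cV$.

\emph{Cases~2--4.} Here $\CL(\cV)$ is spanned by one form $\omega=F\,dx+F_va\,dt$, where $F=F(x,v)$ and $F_v\ne0$.
It suffices to prove that $\CL(\cV[\omega])=0$, since then $\widehat\cP$ is $\cV$ or $\cV[\omega]$.
By Lemma~\ref{LemScalar}, $\cV[\omega]$ is the equation
\[
w_t=\Phi:=F_v\,a(u),\qquad\mbox{where}\quad F(x,v)=w_1,\quad u=(w_2-F_x)/F_v.
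\]
For fixed $t,x,w,w_1$ the variable $u$ is an affine function of~$w_2$, and $\Phi_{w_2}=A(u)$.
By Lemma~\ref{LemChar}(i) a characteristic then has the form $c_1u+c_0$, and $(c_1u+c_0)^2A(u)$ is constant.
Since $A$ is not special, the characteristic vanishes.

\emph{Cases~5--8.} Here $\cV$ is the heat equation in the variables $(t,y,z)$, and Theorem~\ref{ThHeat} applies.

(ii) By~(i), applied to the intermediate systems, each form in the tower over~$\cV$ can be replaced by a form on~$\cV$.
The rest follows from~(i) and Lemma~\ref{LemTower}(ii).

(iii) In these cases $\CL(\cV)$ is induced from~$\cL$.
For Cases~2 and~3 this follows from $v=D_x(xv)-xu$ and $e^xv=D_x(e^xv)-e^xu$, and for Case~5 from Theorem~\ref{ThHeat}.
Hence any conservation law of~$\cP$ coincides on $\widehat\cP$ with a local one.
On~$\cP$ the two differ by a multiple of~$\theta$, which is also local.
\end{proof}

Lemma~\ref{LemCases} and Theorems~\ref{ThLocal}, \ref{ThSimplest} and~\ref{ThMain} give the hierarchy of~\cite{PI}.
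Up to $G^\sim$, the conservation laws of all orders and levels are:
\begin{itemize}\itemsep=0ex
\item the local law $\theta$ alone in Case~1;
\item two local laws in Cases~2 and~3;
\item $\theta$ and one purely potential law, with density $e^v$, in Case~4;
\item the local series $\alpha u$ for the heat equation (Case~5);
\item $\theta$ and the purely potential series $\alpha e^v$ for the Burgers equation (Case~6);
\item two local laws and the series $\sigma$ or $e^x\sigma$ in Cases~7 and~8.
A member of the series is induced from~$\cL$ iff $\sigma\in\langle1,v\rangle$.
\end{itemize}
In Cases~2--4 the system with two potentials has no nontrivial conservation laws.

\begin{note}
The systems $\cP\ne\cL$ on which $\theta$ stays nontrivial are also easy to describe.
There are none in Cases~1, 4 and~6, and Case~5 is covered by Theorem~\ref{ThHeat}.
In Cases~2 and~3 such a system has a single potential, with characteristic $x+c$ or $e^x+c$, and $\CL(\cP)=\langle\theta\rangle$.
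Case~8 is mapped to Case~7 by $(x,u)\mapsto(e^x,e^{-x}u)$.

In Case~7, after a shift of~$x$, the first potential $m$ satisfies $dm=x\theta+u^{-1}dt$.
In the variables $X=m$ and $U=1/x$ we have $\theta=U\,dX+U^{-2}U_X\,dt$.
So this system is again the equation of Case~7, with the same~$\theta$, and the step can be repeated indefinitely.
By Theorem~\ref{ThLocal} the system has exactly two independent conservation laws, $\theta$ and $m\theta+x\,dt$,
whereas Table~1 in the arXiv version of~\cite{PI} lists one.
The hierarchy is not affected: once $v$ is adjoined, the second law becomes the member $\sigma=v^2/2-t$ of the series.
\end{note}

\section{Conclusion}

The whole hierarchy of conservation laws of~\eqref{dce} is visible on two scalar equations, those for $u$ and for~$v$.
Further potentials add nothing, either because the next equation has no conservation laws or because it is linear.
Lemmas~\ref{LemTower}--\ref{LemChar} hold for any second-order evolution equation,
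so the same approach can be tried on other classes, such as the equations with variable coefficients studied in~\cite{IPS}.

\end{document}
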